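\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vol}{\mathrm{vol}}
\begin{document}
\begin{center}
{\Large Can a spin-polarised body be teleparallel?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{center}
{\Large Abstract}
\end{center}
\vspace{0.5cm}
Spacetimes with vanishing Riemann--Cartan curvature and the torsion of a
Weyssenhoff spin fluid are determined locally in closed form, with no symmetry
assumed. They include cylinders with any radial spin profile, so teleparallelism
alone does not exclude spin. Together with the null energy condition it does
exclude a surface: the spin density is either zero almost everywhere or non-zero
almost everywhere. This holds for any shape and motion, in every theory with a
Lorentz-invariant Lagrangian $L(T)$ that contains the graviton kinetic term, and
for quadratic $L$ it covers sharp surfaces too. In general relativity the dominant
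energy condition also excludes asymptotically flat distributions at rest at
infinity. Infinite cylinders survive, but their spin density cannot decay faster
than $1/(2r)$. A complete, globally hyperbolic solution obeying all the standard
energy conditions attains this rate.
\newpage

\section{Introduction}
Some time ago Garcia de Andrade \cite{1} argued that Soleng's spin-polarised
cylinders \cite{2} can have zero Riemann--Cartan (RC) curvature only if the spin
density vanishes. An earlier preprint of his \cite{3} points the other way. It
exhibits a curvature-free cylinder of constant spin density, whose metric is that
of Som and Raychaudhuri \cite{4}. Letelier \cite{5} described torsion loops by
stationary curvature-free coframes, and G\"urses, Karasu and Sar\i o\u{g}lu
\cite{6} computed the Einstein tensor of the corresponding metrics. More recently
Agarwal and Carloni \cite{7} classified the Weyssenhoff spacetimes of
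Einstein--Cartan theory under local rotational symmetry.

On the dynamical side, Kopczy\'nski \cite{8} and Nester \cite{9} debated whether
the one-parameter teleparallel theory determines its torsion, while Leclerc
\cite{10} and Pop\l awski \cite{11} raised objections to spinning sources. Those
arguments turn on the frame freedom and the antisymmetric field equations, which
play no part below. The closest precedent we know for our obstruction is due to
Janca \cite{12}. He showed that a class of stationary cylindrical spinning strings
with flat exterior violates the weak energy condition in general relativity (GR).
He also noted that an unbounded interior needs at least linear growth of the metric
function called $M$ below.

Here we first locate the gap in \cite{1} and list all the curvature-free polarised
cylinders (I). We then drop the symmetry and find the general solution (II). Our
main result (III) is a no-go theorem which needs neither symmetry, stationarity,
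asymptotic conditions nor Einstein's equations. It is complemented by a theorem on
asymptotically flat tails (IV) and by a sharp decay bound for cylinders (V).

Throughout, spacetime is four-dimensional, connected, oriented and time-oriented,
with signature $(-+++)$. Fields are smooth unless stated otherwise. The connection
is metric, and its torsion has everywhere the Weyssenhoff form \cite{13}
\begin{equation}
T^a=2u^aF,\qquad u_au^a=-1,\qquad u^aF_{ab}=0,\qquad F_{ab}F^{ab}=2\sigma^2 .
\label{W}
\end{equation}
Here $u$ is the four-velocity, $F$ is the spin two-form, and the third equation is
the Frenkel condition. As in \cite{1}, the spin density $\sigma$ is read off from
the torsion through Cartan's relation, whose coupling constant we absorb, and
teleparallel means $R^a{}_b=0$. Under the Einstein--Cartan equations this condition
makes the canonical energy-momentum tensor vanish, and our statements about GR then
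refer to the metric energy-momentum tensor.

\medskip
Let us begin with Soleng's orthonormal coframe
\begin{equation}
\theta^0=e^{\alpha}dt+M\,d\phi,\quad \theta^1=e^{\beta-\alpha}dr,\quad
\theta^2=re^{-\alpha}d\phi,\quad \theta^3=e^{\beta-\alpha}dz ,
\label{soleng}
\end{equation}
with $u^a=\delta^a_0$ and $F=\sigma\,\theta^1\wedge\theta^2$. The functions
$\alpha,\beta,M,\sigma$ depend on $r$. Put $\lambda=e^{\alpha-\beta}$ and
$\Omega=\sigma+(\alpha'M-M')e^{2\alpha-\beta}/(2r)$. The structure equation
$T^a=d\theta^a+\omega^a{}_b\wedge\theta^b$ gives
$\omega^0{}_3=\omega^2{}_3=0$ and
\begin{equation}
\begin{aligned}
\omega^0{}_1&=\alpha'\lambda\,\theta^0-\Omega\,\theta^2, &
\omega^0{}_2&=\Omega\,\theta^1,\\
\omega^1{}_2&=-\Omega\,\theta^0-(r^{-1}-\alpha')\lambda\,\theta^2,\quad &
\omega^1{}_3&=-(\beta'-\alpha')\lambda\,\theta^3 .
\end{aligned}
\end{equation}
If the curvature vanishes, the $a=1$ component of the Bianchi identity
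$dT^a+\omega^a{}_b\wedge T^b=R^a{}_b\wedge\theta^b$ reads
\begin{equation}
\alpha'\sigma=0 .
\end{equation}
This is also all that follows from comparing $R_{0112}$ with $R_{1201}$ in
\cite{1}, where the branch $\alpha'=0$ is missed. On that branch the coefficient of
$\theta^0\wedge\theta^1$ in $R^0{}_1$ is $-\Omega^2$, so $\Omega=0$. Then
$R^2{}_3=-\beta'\lambda^2r^{-1}\theta^2\wedge\theta^3$, so $\beta'=0$. Conversely,
if $\alpha'=\beta'=\Omega=0$, the only surviving connection form is
$\omega^1{}_2=-e^{-\beta}d\phi$, which is closed. We have shown the following.

\medskip\noindent
(I) \emph{On an interval where $\sigma\neq0$, the cylinder (\ref{soleng}) is
teleparallel if and only if $\alpha$ and $\beta$ are constant and
$M'=2\sigma re^{\beta-2\alpha}$. Every spin profile occurs. With a regular axis,
and after rescaling the coordinates, the metric is}
\begin{equation}
ds^2=-(dt+M\,d\phi)^2+dr^2+r^2d\phi^2+dz^2,\qquad M=2\int_0^r\sigma(s)\,s\,ds .
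\label{cyl}
\end{equation}
Constant $\sigma$ gives the example of \cite{3}.

\medskip
Now let us abandon the symmetry. Zero curvature provides locally a parallel
orthonormal coframe $\theta^a$, with dual frame $e_a$. From here on components refer
to this frame unless stated otherwise, and (\ref{W}) becomes
\begin{equation}
d\theta^a=2u^aF .
\label{dth}
\end{equation}
Hence $du^a\wedge F+u^a\,dF=0$. Contracting with $u_a$ and using $u_a\,du^a=0$, we
obtain
\begin{equation}
dF=0,\qquad du^a\wedge F=0,\qquad \mathcal{L}_uF=0 ,
\label{bianchi}
\end{equation}
where the last equation follows from the first and the Frenkel condition.

Near a point where $F\neq0$, the form $F$ is closed and of rank two, so Darboux's
theorem gives $2F=dx\wedge dy$. By (\ref{bianchi}) the $u^a$ are functions of $x$
and $y$ alone. The Frenkel condition says that $x$ and $y$ are constant along $u$,
so they extend to coordinates $(t,x,y,z)$ with $u=\partial_t$. Choose $U^a(x,y)$
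with $\partial_xU^a=u^a$. Then $\theta^a-U^a dy$ is closed, and locally equals
$dX^a$. Evaluating on $\partial_t$ gives $\partial_tX^a=u^a(x,y)$, and therefore
\begin{equation}
\theta^a=d\big[\,t\,u^a(x,y)+Y^a(x,y,z)\big]+U^a(x,y)\,dy,\qquad
\partial_xU^a=u^a .
\label{general}
\end{equation}
Conversely, choose any unit timelike $u^a(x,y)$, any primitive $U^a$ and any $Y^a$
for which
\begin{equation}
D=\det\big(u,\ t\,\partial_xu+\partial_xY,\ t\,\partial_yu+\partial_yY+U,\
\partial_zY\big)
\end{equation}
is non-zero. Then (\ref{general}) is a coframe with $d\theta^a=u^a\,dx\wedge dy$
and $\theta^a(\partial_t)=u^a$, so (\ref{W}) holds.

The vectors $\partial_t$ and $\partial_z$ span the kernel of $F$. Evaluating the
volume form on the coordinate basis thus gives $2|\sigma D|=\zeta$, where $\zeta$
is the length of the part of $\partial_zY$ orthogonal to $u$. The function $\zeta$
does not depend on $t$, and $D$ is at most quadratic in $t$.

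We shall also need the Levi-Civita connection $\mathring\nabla$. By (\ref{dth}),
$[e_a,e_b]=-2F_{ab}u$. Hence $\mathring\nabla_{e_a}e_b=\Gamma_{ab}{}^ce_c$ with
\begin{equation}
\Gamma_{abc}=u_aF_{bc}+u_bF_{ac}-u_cF_{ab},
\end{equation}
since this expression is antisymmetric in $bc$ and reproduces the commutators. As
$u^au^b\Gamma_{abc}=0$ and $\partial_tu^a=0$, the flow is geodesic. We arrive at
the general solution.

\medskip\noindent
(II) \emph{Near any point of non-zero spin, the teleparallel spacetimes with
torsion (\ref{W}) are exactly those with a parallel coframe (\ref{general}),
$D\neq0$. The spin moves along geodesics, and along each of them $1/|\sigma|$ is a
polynomial of degree at most two in proper time.}

\medskip
Constant $u^a$ gives the stationary family of \cite{5,6},
\begin{equation}
\theta^0=dt+A,\qquad \theta^i=dx^i,\qquad F=\tfrac12\,dA ,
\label{stat}
\end{equation}
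where $A$ is any one-form on Euclidean space and $i=1,2,3$.

Since $\Gamma$ is trace-free, the Ricci tensor of the metric is
\[
\mathring R_{bc}=e_a(\Gamma_{bc}{}^a)-\Gamma_{ac}{}^d\,\Gamma_{bd}{}^a
+2F_{ab}\,u^d\,\Gamma_{dc}{}^a .
\]
The Frenkel condition reduces the last two terms to $2\sigma^2u_bu_c$ and
$2F_{ab}F^a{}_c$. Taking the symmetric part and the trace, we find
\begin{equation}
\mathring R_{bc}=e_a\big(u_bF_c{}^a+u_cF_b{}^a\big)+2\sigma^2u_bu_c
+2F_{ab}F^a{}_c,\qquad \mathring R=2\sigma^2 .
\label{ricci}
\end{equation}
For constant $u^a$ this agrees with \cite{6}. The first term is linear in the spin
and describes an energy flux. We now show that near the surface of a body there is
not enough energy to carry this flux.

\medskip
Consider any action $I=\int L\,\vol$, where $L$ is a $C^3$ function of the
components $T^a{}_{bc}$, invariant under proper orthochronous Lorentz
transformations. There is no linear invariant and there are five quadratic ones
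\cite{14}. With $v_b=T^a{}_{ab}$ and $w^b=\epsilon^{bcde}T_{cde}$, we can write
\begin{equation}
\begin{split}
L={}&L(0)+c_1T_{abc}T^{abc}+c_2T_{abc}T^{bac}+c_3v_av^a+c_4v_aw^a\\
&+c_5\,\epsilon^{bcde}T_{abc}T^a{}_{de}+N(T),
\end{split}
\end{equation}
where $N$ vanishes to third order at $T=0$. We assume only that
\begin{equation}
\mu=2c_1+c_2\neq0 .
\label{mu}
\end{equation}
The number $\mu$ multiplies the kinetic term of transverse traceless perturbations
of flat space. The teleparallel equivalent of GR has
$(c_1,c_2,c_3)\propto(\frac14,\frac12,-1)$. The one-parameter theory of \cite{8,9}
adds a multiple of $w_aw^a$, which leaves $\mu$ unchanged. Both satisfy
(\ref{mu}), as does $f(T)$ gravity with $f'(0)\neq0$.

A body of constant spin density has a sharp surface, so for this argument we lower
the regularity. We require $\theta^a$ and $u^a$ to be locally Lipschitz, which makes
$F$ locally bounded. If $N\not\equiv0$, we also require $F$ to be locally
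Lipschitz. Outside the matter $u$ is an arbitrary Lipschitz extension. The equation
$dF=0$ still holds weakly: for a compactly supported Lipschitz one-form $V$,
\begin{equation}
0=\tfrac12\int d\theta^a\wedge d(u_aV)=-\int F\wedge dV .
\label{weak}
\end{equation}

Vary the coframe by $\delta\theta^a=h^a{}_b\theta^b$ with $h_{ab}$ symmetric. With
the gravitational constant absorbed in $L$, the symmetric field equations are
$\delta I=\int\Theta^{ab}h_{ab}\,\vol$, where $\Theta$ is the symmetric
energy-momentum tensor of the source. The null energy condition (NEC) is
\begin{equation}
\delta I\geq0\qquad\text{for}\qquad h_{ab}=\chi\,\ell_a\ell_b ,
\label{nec}
\end{equation}
for all Lipschitz null fields $\ell$ and compactly supported Lipschitz functions
$\chi\geq0$. For smooth fields this is $\Theta_{ab}\ell^a\ell^b\geq0$. For
piecewise smooth fields it also constrains surface layers.

We work in a small coordinate ball and omit $\vol$ from the integrals. Constants
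$C$ may depend on the fields and on the ball, but not on the test fields. We write
$P\simeq Q$ when $|P-Q|\leq C\int\chi|F|$. Complete $u$ to a Lipschitz orthonormal
frame $u,m_1,m_2,m_3$, and take $\ell=u\pm m$, where $m$ is one of the $m_i$.

Since $h$ is trace-free, the volume form does not vary, while
\[
\delta T_{abc}=e_b(h_{ac})-e_c(h_{ab})+O(\chi|F|).
\]
The $c_3$ term does not contribute, because (\ref{W}) gives $v=0$. The $c_5$ term
is proportional to $d\theta^a\wedge d\theta_a$ and has zero variation. The
remainder $N$, if present, contributes $\simeq0$. Indeed
$\partial N/\partial T=O(|F|^2)$ and $e_b(\partial N/\partial T)=O(|F|)$ when $F$
is Lipschitz, so we may integrate by parts. The other three terms give
\begin{equation}
\delta I\simeq4\mu\int u^aF^{bc}\,e_b(\chi\ell_a\ell_c)
+c_4\int w^b\,e_a(\chi\ell^a\ell_b).
\label{var}
\end{equation}
Derivatives that do not fall on $\chi$ produce terms $\simeq0$. Using
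$u\cdot\ell=-1$, $F^{bc}u_c=0$ and $w\cdot u=0$, we get
\begin{equation}
\delta I\simeq\mp4\mu\int F^{bc}e_b(\chi m_c)
+c_4\int(w\cdot m)\,\big[m(\chi)\pm u(\chi)\big].
\label{var2}
\end{equation}

Now $w$ is a constant multiple of the spatial dual of $F$. So
$F\wedge d\chi\wedge m^\flat$ and $F\wedge d\chi\wedge u^\flat$ are non-zero
constant multiples of $(w\cdot m)\,u(\chi)\,\vol$ and $w(\chi)\,\vol$. Taking
$V=\chi m^\flat$ and $V=\chi u^\flat$ in (\ref{weak}) therefore gives
\begin{equation}
\int(w\cdot m)\,u(\chi)\simeq0,\qquad
\sum_i\int(w\cdot m_i)\,m_i(\chi)=\int w(\chi)\simeq0 .
\label{odd}
\end{equation}
The six values of $\delta I$ belonging to $\ell=u\pm m_i$ are non-negative by
(\ref{nec}). By (\ref{var2}) and (\ref{odd}) their sum is $\simeq0$. Hence each of
them is $\simeq0$. Subtracting the values for the two signs and using (\ref{mu})
and (\ref{odd}), we find
\begin{equation}
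\int F^{bc}e_b(\chi m_c)\simeq0 .
\end{equation}
The same holds with $u$ in place of $m$, by the Frenkel condition.

Expand any compactly supported Lipschitz one-form $V$ in the frame $u,m_i$, and
split its coefficients into positive and negative parts. Since
$(dV)_{bc}=e_b(V_c)-e_c(V_b)+V_aT^a{}_{bc}$, it follows that
\begin{equation}
\Big|\int F^{bc}(dV)_{bc}\Big|\leq C\int|V|\,|F| .
\label{dual}
\end{equation}

Introduce the Lipschitz Riemannian metric $\hat g=g+2\,u^\flat\otimes u^\flat$. It
has the same volume form as $g$. By the Frenkel condition, raising the indices of
$F$ with either metric gives the same result. So (\ref{dual}) is a bound on the
codifferential $\hat\delta F$ with respect to $\hat g$, and by duality
\begin{equation}
dF=0,\qquad |\hat\delta F|\leq C|F|\quad\text{almost everywhere}.
\label{elliptic}
\end{equation}
Thus the NEC forces an elliptic inequality on the spin, although spacetime is
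Lorentzian and need not be stationary.

The interior estimate for $d+\hat\delta$, which holds for Lipschitz coefficients by
Friedrichs' mollifier lemma, shows that $F\in W^{1,2}_{\rm loc}$. Apply it to $F$
times a cutoff, and use the Sobolev embedding $W^{1,2}\subset L^4$. For small
concentric coordinate balls this gives
\begin{equation}
\|F\|_{L^4(B_\rho)}\leq C\rho^{-1}\|F\|_{L^2(B_{2\rho})} .
\end{equation}
Suppose that $Z=\{F=0\}$ has positive measure. Following de Figueiredo and Gossez
\cite{15}, centre the balls at a density point of $Z$, so that
$|B_\rho\setminus Z|=o(\rho^4)$. H\"older's inequality yields
\begin{equation}
\|F\|_{L^2(B_\rho)}\leq|B_\rho\setminus Z|^{1/4}\,\|F\|_{L^4(B_\rho)}
\leq o(1)\,\|F\|_{L^2(B_{2\rho})} .
\end{equation}
Iterating, $\|F\|_{L^2(B_\rho)}=O(\rho^n)$ for every $n$. We call such a point a
zero of infinite order. At it, $\int_{B_\rho}|F|$ also decays faster than any
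power.

We now use the theorem of Aronszajn, Krzywicki and Szarski \cite{16}. Let $\psi$ be
a $W^{1,2}_{\rm loc}$ form on a connected manifold with a locally Lipschitz
Riemannian metric, and let $|d\psi|+|\delta\psi|\leq C|\psi|$ almost everywhere on
each compact set. The theorem states that if $\int_{B_\rho}|\psi|=O(\rho^n)$ for
all $n$ at some point, then $\psi=0$. Applied to (\ref{elliptic}), it completes the
proof of our main result.

\medskip\noindent
(III) \emph{Let $L$ be any Lagrangian as above with $2c_1+c_2\neq0$. Consider a
teleparallel spacetime with torsion (\ref{W}), whose parallel coframe and
four-velocity are locally Lipschitz. If $N\not\equiv0$, let the torsion be locally
Lipschitz too. If the NEC holds, then either the spin density vanishes almost
everywhere, or it is non-zero almost everywhere and has no zero of infinite order.}

\medskip
The result applies to any connected open subset. So the NEC fails in every
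neighbourhood of every boundary point of the support of the spin. No finite
cylinder, ring or ball is admissible, whether at rest or in motion, and neither is
a spin-free cavity.

Simple examples show that the NEC, the Frenkel condition and (\ref{mu}) cannot be
omitted, and that zeros of finite order do occur.
\begin{itemize}
\item Without the NEC, any compactly supported $A$ in (\ref{stat}) with $dA\neq0$
gives a bounded body.
\item Without the Frenkel condition, take $\theta^0=n(x^1)\,dt$ and
$\theta^i=dx^i$, with $n$ smooth, convex, non-constant and equal to $1$ for
$x^1\leq0$. The torsion is proportional to $u^a$ and vanishes on a half-space. Yet
$\mathring R_{ab}\ell^a\ell^b=(n''/n)\,[1-(m^1)^2]\geq0$ for every $\ell=u+m$ with
$m$ a spatial unit vector.
\item For $L=v_av^a$, which has $\mu=0$, every teleparallel geometry (\ref{W}) is a
vacuum solution.
\item In (\ref{stat}), let $F$ be the Euclidean dual of $dH$, with $H$ a harmonic
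polynomial. These are charged dust solutions of \cite{6}. The first term of
(\ref{ricci}) vanishes, so the NEC holds in GR, and $F$ can have a zero of any
finite order.
\end{itemize}

\medskip
Result (III) leaves room for spin that fills space and fades away at infinity. To
examine this possibility we return to smooth fields and to GR, where $\Theta$ is the
Einstein tensor $\mathring G$. Let $\Sigma$ be a complete connected spacelike
hypersurface, without boundary and with one asymptotically flat end. By this we
mean that its metric $\gamma$ and second fundamental form $K$ satisfy
$\gamma_{ij}=\delta_{ij}+O(r^{-q})$ and $K_{ij}=O(r^{-1-q})$ with $q>\frac12$, each
derivative gaining a power of $r^{-1}$, and that the energy and momentum densities
are integrable. We say that the configuration is \emph{asymptotically flat and at
rest} if, in addition, a parallel coframe restricted to the end satisfies
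\begin{equation}
\theta^0=O(r^{-q}),\qquad \theta^i=dx^i+s_{ij}\,dx^j,\qquad s_{ij}=O(r^{-q}),
\qquad u^i=O(r^{-q}).
\end{equation}

It is known that the total energy is a flux of the spatial torsion trace \cite{17}.
Explicitly, the Arnowitt--Deser--Misner integrand is
\begin{equation}
\partial_j\gamma_{ij}-\partial_i\gamma_{jj}
=\partial_j(s_{ij}-s_{ji})+2(\partial_js_{ji}-\partial_is_{jj})+O(r^{-1-2q}).
\end{equation}
The first term is a curl and has no flux through spheres. The second is a
contraction of $d\theta^j$, and by (\ref{dth})
\begin{equation}
d\theta^j=(u^j/u^0)\,d\theta^0=O(r^{-1-2q}).
\end{equation}
Since $q>\frac12$, the total energy is zero.

The rigid positive energy theorem \cite{18,19} states that complete asymptotically
flat data as above, with the dominant energy condition and zero energy, arise from
a slice of Minkowski space. So the energy density vanishes on $\Sigma$, and the
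dominant energy condition then gives $\mathring G=0$ there. By (\ref{ricci}),
$F=0$ on $\Sigma$. By (\ref{bianchi}), $F=0$ on a neighbourhood of $\Sigma$, and
(III) extends this to the whole spacetime.

\medskip\noindent
(IV) \emph{In GR, a teleparallel spacetime with torsion (\ref{W}) which is
asymptotically flat and at rest has zero total energy. If it obeys the dominant
energy condition, it is flat and carries no spin.}

\medskip
Finally we go back to infinite cylinders in GR, now of any cross-section. Take
(\ref{stat}) with $A$ a one-form on the whole $(x,y)$ plane and
$dA=2\sigma\,dx\wedge dy$. The non-zero components of (\ref{ricci}) are
\begin{equation}
\mathring R_{00}=\mathring R_{11}=\mathring R_{22}=2\sigma^2,\qquad
\mathring R_{01}=-\partial_y\sigma,\qquad \mathring R_{02}=\partial_x\sigma .
\end{equation}
Let $\ell=u+m$, where the projection of the unit vector $m$ on the plane has length
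$\tau\in[0,1]$. The least value of $\mathring R_{ab}\ell^a\ell^b$ at fixed $\tau$
is $2\sigma^2(1+\tau^2)-2\tau|\nabla\sigma|$. As $1+\tau^2\geq2\tau$, with equality
at $\tau=1$, the NEC is equivalent to
\begin{equation}
|\nabla\sigma|\leq2\sigma^2 .
\label{riccati}
\end{equation}
So $|\nabla(1/\sigma)|\leq2$ wherever $\sigma\neq0$. Unless $\sigma\equiv0$, it
follows that $\sigma$ has no zero and that
\begin{equation}
|\sigma|\geq\frac1{2(r+r_1)},\qquad r_1=\frac1{2|\sigma(0)|}.
\label{bound}
\end{equation}
For the circular cylinders (\ref{cyl}) this gives $|M|\geq r-r_1\ln(1+r/r_1)$. On
the other hand, the circles about the axis are timelike wherever $|M|>r$. Only
cylinders with $|M|/r\to1$ can therefore avoid closed timelike curves.

This borderline is attained. For $r_0>0$, take
\begin{equation}
M=\sqrt{r^2+r_0^2}-r_0,\qquad \sigma=\frac1{2\sqrt{r^2+r_0^2}} .
\label{example}
\end{equation}
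The form $M\,d\phi=(x\,dy-y\,dx)/(\sqrt{r^2+r_0^2}+r_0)$ is smooth on the axis. In
the polar frame the Einstein tensor has diagonal
$(3\sigma^2,\sigma^2,\sigma^2,-\sigma^2)$ and $\mathring G_{02}=\sigma'$. Since
$|\sigma'|<2\sigma^2$, an azimuthal boost diagonalises it. The energy density and
principal pressures are
\begin{equation}
\varepsilon=\sigma^2+\Delta,\qquad p_r=\sigma^2,\qquad p_\phi=\Delta-\sigma^2,
\qquad p_z=-\sigma^2,
\end{equation}
where $\Delta=(4\sigma^4-\sigma'^2)^{1/2}=\frac12r_0(r^2+r_0^2)^{-3/2}$. Thus
$\varepsilon\geq|p_i|$ and $\varepsilon+\sum p_i=2\Delta>0$, so the null, weak,
strong and dominant energy conditions all hold.

Along a geodesic, $\dot t+M\dot\phi$ is conserved because $\partial_t$ is a Killing
field. The Euclidean speed $|\dot{\mathbf x}|$ is then constant as well. Since
$\nu=M/r<1$, the Cartesian components of the velocity stay bounded, and every
geodesic is complete.

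A future-directed causal curve has $\dot t\geq|\dot{\mathbf x}|-\nu\,|r\dot\phi|$.
By the Cauchy--Schwarz inequality,
\begin{equation}
\dot t\geq\sqrt{1-\nu^2}\,|\dot r|\geq\sqrt{\frac{2r_0}{r+2r_0}}\,|\dot r|,
\qquad \dot t\geq(1-\nu)\,|\dot{\mathbf x}| .
\end{equation}
The first inequality keeps $r$ bounded over any bounded range of $t$. The second
then makes the Euclidean length finite. Hence $t$ takes every real value exactly
once on each inextendible causal curve, and the slices of constant $t$ are Cauchy
surfaces.

\medskip\noindent
(V) \emph{In GR, the teleparallel cylinders above obey the NEC exactly when
(\ref{riccati}) holds, and a non-zero spin density then satisfies (\ref{bound}).
The rate $1/(2r)$, including its constant, is optimal. It is attained by the line
element}
\begin{equation}
ds^2=-\Big[dt+\Big(\sqrt{r^2+r_0^2}-r_0\Big)d\phi\Big]^2+dr^2+r^2d\phi^2+dz^2 ,
\end{equation}
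\emph{which is smooth, geodesically complete and globally hyperbolic, and obeys
all four standard energy conditions.}

\medskip
Unlike the Som--Raychaudhuri cylinder of \cite{3,4}, this solution has no closed
timelike curves. As $r_0\to\infty$ it tends locally to Minkowski space.

\newpage
\begin{thebibliography}{19}
\bibitem{1} L.C. Garcia de Andrade, arXiv:gr-qc/0108063 (2001).
\bibitem{2} H.H. Soleng, Class. Quantum Grav. 7 (1990) 999.
\bibitem{3} L.C. Garcia de Andrade, arXiv:gr-qc/0102020 (2001).
\bibitem{4} M.M. Som and A.K. Raychaudhuri, Proc. R. Soc. Lond. A 304 (1968) 81.
\bibitem{5} P.S. Letelier, Class. Quantum Grav. 12 (1995) 2221,
arXiv:gr-qc/9506036.
\bibitem{6} M. G\"urses, A. Karasu and \"O. Sar\i o\u{g}lu, Class. Quantum Grav.
22 (2005) 1527, arXiv:hep-th/0312290.
\bibitem{7} U. Agarwal and S. Carloni, arXiv:2507.01840 (2025).
\bibitem{8} W. Kopczy\'nski, J. Phys. A 15 (1982) 493.
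\bibitem{9} J.M. Nester, Class. Quantum Grav. 5 (1988) 1003.
\bibitem{10} M. Leclerc, arXiv:gr-qc/0507095 (2005).
\bibitem{11} N. Pop\l awski, arXiv:1304.0047 (2013).
\bibitem{12} A.J. Janca, arXiv:0705.1163 (2007).
\bibitem{13} Yu.N. Obukhov and V.A. Korotky, Class. Quantum Grav. 4 (1987) 1633.
\bibitem{14} P. Baekler and F.W. Hehl, Class. Quantum Grav. 28 (2011) 215017.
\bibitem{15} D.G. de Figueiredo and J.-P. Gossez, Commun. Partial Differ. Equ. 17
(1992) 339.
\bibitem{16} N. Aronszajn, A. Krzywicki and J. Szarski, Ark. Mat. 4 (1962) 417.
\bibitem{17} J.M. Nester, Int. J. Mod. Phys. A 4 (1989) 1755.
\bibitem{18} R. Schoen and S.-T. Yau, Commun. Math. Phys. 79 (1981) 231;
E. Witten, Commun. Math. Phys. 80 (1981) 381.
\bibitem{19} S. Hirsch, D. Kazaras and M. Khuri, J. Differential Geom. 122 (2022)
223, arXiv:2002.01534.
\end{thebibliography}
\end{document}
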